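\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\proj}[1]{| #1 \rangle\langle #1 |}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\title[Output Dimensions of Contractive Maps]{Output Dimensions of Contractive Maps and Non-Exact Operator Systems in Entanglement Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the output of a linear map must be in order to test the Schmidt number of every state in $M_m \otimes M_n$. For $n>k$ and $m \geq k+6$, we show that the least output dimension that detects all states of Schmidt number greater than $k$ is exactly $m+1$ for trace-preserving $k$-positive maps, and is $m$ or $m+1$ for trace-contractive maps. This gives a form of the contraction criterion of Johnston, Kribs, Paulsen and Pereira that is optimal to within one, and shows that the dimension $2n$ in their statement does not suffice in general. We also show that a dimension proportional to $m$ is needed even for states at a fixed trace distance from those of Schmidt number at most $k$. As a consequence, for all $k<n$ the operator system $OMAX^k(M_n)$ is not exact and $OMIN^k(M_n)$ fails the lifting property.
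\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to find the size of the linear maps that are needed to detect entanglement. The question comes from quantum information theory, but it is also a question about how well certain operator systems are approximated by their matrix representations, and we obtain results in both subjects.

A state is separable exactly when no positive map, applied to its second subsystem, destroys its positivity \cite{HHH96}. The $k$-positive maps do the same job for states with Schmidt number at most $k$ \cite{TH00}. Separability can also be tested by maps that contract the trace norm \cite{HHH06}, and Johnston, Kribs, Paulsen and Pereira extended this test to Schmidt number. Their criterion \cite[Theorem 15]{JKPP11} asserts that a state $\rho \in M_m \otimes M_n$ has Schmidt number at most $k$ if and only if $\|(id_m \otimes \Phi)(\rho)\|_{tr} \leq 1$ for every Hermiticity-preserving $\Phi : M_n \rightarrow M_{2n}$ such that $id_k \otimes \Phi$ contracts the trace norm of Hermitian operators. Piani and Watrous \cite{PW09} showed that output dimension $m+1$ is enough when $k=1$, and their argument applies to every $k$ (see \cite{BCP19}).

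Less is known about lower bounds. The closest result is due to Netzer \cite{N26}, who answered a question of \cite{DN26} by showing that the operator system of separable matrices is not subhomogeneous. Building on work of Woronowicz \cite{W76}, that paper constructs extreme unital positive maps $M_2 \rightarrow M_m$ for every even $m \geq 4$. For these $m$, it follows that positive maps with output dimension below $m$ miss some entangled states. That result concerns only $k=1$. It does not cover contractive maps that are not positive, and it does not say how entangled the missed states can be.

We address all three points. For every $n>k$ we will show that trace-preserving $k$-positive maps need output dimension exactly $m+1$ once $m \geq k+5$ (Theorem~\ref{thm:tp}), and that arbitrary contractive maps need output dimension at least $m$ once $m \geq k+6$ (Theorem~\ref{thm:main}). Thus the dimension $2n$ in \cite{JKPP11} should be replaced by $m+1$, and this cannot be lowered by more than one. We will also see that the obstruction is not confined to barely entangled states. There are constants $c,\eps>0$, depending only on $k$, and states at trace distance at least $\eps$ from all states of Schmidt number at most $k$, that pass every test with output dimension at most $cm$. In operator system language, we strengthen Netzer's theorem from the failure of subhomogeneity when $k=1$ to the failure of exactness for all $k<n$ (Corollary~\ref{cor:exact}).

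Section~\ref{sec:prelim} fixes notation and recalls the upper bound. In Section~\ref{sec:extreme} we construct extreme $k$-block positive operators and settle the case of trace-preserving maps. Section~\ref{sec:exact} contains the construction at fixed trace distance and its operator system consequences. Finally, in Section~\ref{sec:contractive} we pass from $k$-positive maps to contractive maps and prove the main theorem.

\section{Quantum Information Theory Preliminaries}\label{sec:prelim}

We write $M_{m,n}$ for the $m \times n$ complex matrices, and $\Tr_1,\Tr_2$ for the partial traces over the first and second factors of $M_m \otimes M_n$. Vectors are not assumed to be normalized, and we abbreviate $W[v] := \bra{v}W\ket{v}$. A vector $v \in \bb{C}^m \otimes \bb{C}^n$ will be identified with a matrix in $M_{m,n}$, whose rank is the \emph{Schmidt rank} $SR(v)$. An operator $\rho \geq 0$ has \emph{Schmidt number} $SN(\rho) \leq k$ if it is a sum of operators $\proj{v}$ with $SR(v) \leq k$. It is a \emph{state} if its trace is one.

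A Hermitian $W \in M_m \otimes M_n$ is \emph{$k$-block positive} if $W[v] \geq 0$ whenever $SR(v) \leq k$. These operators form a cone $\cl{B}_k(m,n)$, whose elements of trace one form a compact base. We call $W$ \emph{extreme} if it spans an extreme ray of this cone. By duality, $SN(\rho)>k$ if and only if $\Tr(W\rho)<0$ for some extreme $W$. To each $W \in \cl{B}_k(m,n)$ we attach the positive map
\begin{align*}
\Psi_W : M_m \rightarrow M_n, \qquad \Psi_W(X) := \Tr_1\big((X \otimes I_n)W\big),
\end{align*}
which satisfies $\bra{b}\Psi_W(\proj{a})\ket{b} = W[a \otimes b]$.

Let $\omega_r := \sum_{i=1}^r \ket{i} \otimes \ket{i}$, and let $\Theta^\dagger$ denote the Hilbert--Schmidt adjoint of a map $\Theta$. As $\Theta : M_n \rightarrow M_r$ runs through the $k$-positive maps, $V_\Theta := (id_r \otimes \Theta^\dagger)(\proj{\omega_r})$ runs through $\cl{B}_k(r,n)$ \cite{SSZ09}. Every $\xi \in \bb{C}^m \otimes \bb{C}^r$ equals $(A \otimes I_r)\omega_r$ for some $A \in M_{m,r}$. The operator $V := (A \otimes I_n)V_\Theta(A^* \otimes I_n)$ is then $k$-block positive and satisfies
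\begin{align}\label{eq:witness}
\bra{\xi}(id_m \otimes \Theta)(\rho)\ket{\xi} = \Tr(V\rho), \quad \Psi_V(X) = \Theta^\dagger\big((A^*XA)^T\big), \quad \rank V \leq rn.
\end{align}
Hence the following two conditions on $\rho \geq 0$ are equivalent:
\begin{itemize}
\item $(id_m \otimes \Theta)(\rho) \geq 0$ for all $k$-positive $\Theta : M_n \rightarrow M_r$;
\item $SN\big((A \otimes I_n)\rho(A^* \otimes I_n)\big) \leq k$ for all $A \in M_{r,m}$.
\end{itemize}
We write $\rho \in C_m^{k,r}$ when they hold.

We will call a Hermiticity-preserving map $\Phi : M_n \rightarrow M_r$ \emph{$k$-contractive} if $\|(id_k \otimes \Phi)(\sigma)\|_{tr} \leq \Tr\sigma$ for all $\sigma \geq 0$. This is the condition $\|id_k \otimes \Phi\|_{tr}^H \leq 1$ of \cite{JKPP11}. Such a map \emph{detects} a state $\rho$ if $\|(id_m \otimes \Phi)(\rho)\|_{tr}>1$. By convexity, this forces $SN(\rho)>k$. A trace-preserving $k$-positive map is $k$-contractive, and it detects $\rho$ exactly when $(id_m \otimes \Phi)(\rho) \not\geq 0$. The following upper bound is known, and we repeat the argument of \cite[Lemma 1]{PW09}.

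\begin{prop}\label{prop:upper}
Every state $\rho \in M_m \otimes M_n$ with $SN(\rho)>k$ is detected by a trace-preserving $k$-positive map $M_n \rightarrow M_{m+1}$.
\end{prop}
\begin{proof}
Since $\rho \notin C_m^{k,m}$, some $k$-positive $\Theta : M_n \rightarrow M_m$ has $(id_m \otimes \Theta)(\rho) \not\geq 0$. Scale it so that $\Theta^\dagger(I_m) \leq I_n$, and put $\Phi(X) := \Theta(X) \oplus (\Tr X - \Tr\Theta(X))$.
\end{proof}

Two simple observations will be used more than once. First, states, block positive operators and outputs of maps can be padded with zeros, and maps can be restricted to a corner of $M_n$. It is therefore enough to prove our lower bounds when $n=k+1$. Second, fix states $\tau_1,\ldots,\tau_{n^2}$ that form a basis of $M_n$, and let $L$ be the largest operator norm of an element of the dual basis. Then every $\rho \geq 0$ in $M_m \otimes M_n$ can be written as
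\begin{align}\label{eq:basis}
\rho = \sum_{l=1}^{n^2} G_l \otimes \tau_l \quad \text{with} \quad -L\Tr_2\rho \leq G_l \leq L\Tr_2\rho .
\end{align}

\section{Extreme $k$-Block Positive Operators}\label{sec:extreme}

We begin with $k=1$ and $n=2$. Beyond what is provided by \cite{N26}, we need odd dimensions as well as even ones, and we need the two extra properties listed below. Extremality is proved by Woronowicz's method of kernel vectors \cite{W76}, which is also the method of \cite{N26}. Here we apply it to approximate kernel vectors near a circle.

\begin{prop}\label{prop:qubit}
For every $p \geq 6$ there is an extreme $W \in \cl{B}_1(p,2)$ such that
\begin{enumerate}[(a)]
\item $W[x \otimes \ket{0}]>0$ for all $x \neq 0$; and
\item $W[v] \geq 0$ for all $v$ in some hyperplane of $\bb{C}^p \otimes \bb{C}^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Throughout the proof $z \in \bb{C}$ and $t := |z|^2$. For a Hermitian operator $V = \sum_{i,j=0}^1 V_{ij} \otimes \ket{i}\bra{j}$, put $V(z) := V_{00}+zV_{01}+\overline{z}V_{10}+tV_{11}$. Then $V$ is $1$-block positive if and only if $V(z) \geq 0$ for all $z$. Given real parameters $\alpha_j,\beta_j,\gamma_j$, define $W$ by
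\begin{align}\label{eq:chain}
W\big[x \otimes \ket{0} + y \otimes \ket{1}\big] := \sum_{j=1}^p \big(\alpha_j|x_j|^2+\beta_j|y_j|^2\big) - 2\sum_{j=1}^{p-1}\gamma_j {\rm Re}(\overline{y_j}x_{j+1}).
\end{align}
The matrix $W(z)$ is tridiagonal, with diagonal entries $\alpha_j+\beta_jt$, superdiagonal entries $-\gamma_j\overline{z}$ and subdiagonal entries $-\gamma_jz$. We always take $\gamma_1=\cdots=\gamma_5=1$, a common value $\gamma_j=\gamma$ for $j \geq 6$, and $\alpha_j=\beta_j=1$ for $j \geq 7$. The free parameters will be chosen near the \emph{base point}, at which $\gamma=0$ and the first six diagonal entries are
\begin{align*}
1+t, \quad 2+t, \quad 2, \quad t, \quad 2+t, \quad 2+t .
\end{align*}

For $2 \leq j \leq 6$ the leading principal minors of $W(z)$ obey $P_j=(\alpha_j+\beta_jt)P_{j-1}-tP_{j-2}$, where $P_0=1$. At the base point $P_1,\ldots,P_6$ are
\begin{align*}
t+1, \quad t^2+2t+2, \quad t^2+3t+4, \quad t^2+2t, \quad t^2, \quad 0 .
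\end{align*}
Thus $W(z)/(1+t)$ has $p-1$ positive eigenvalues when $0<t<\infty$. The same holds at $z=0$ and $z=\infty$, where the matrix is diagonal. By compactness of the Riemann sphere, $W(z)$ has at least $p-1$ positive eigenvalues for every $z$ and all nearby parameters.

At the base point, the derivatives $\partial P_6/\partial\alpha_j$ for $j=1,\ldots,6$ are the principal minors
\begin{align*}
t^3, \quad t^2(t+1)^2, \quad t(t^2+2t+2)^2, \quad (t^2+3t+4)^2, \quad t(t+2)^2, \quad t^2,
\end{align*}
and $\partial P_6/\partial\beta_j = t\,\partial P_6/\partial\alpha_j$. These twelve polynomials span all polynomials of degree at most six. So $(\alpha_j,\beta_j)_{j \leq 6} \mapsto P_6$ is a submersion near the base point, and an arbitrarily small change of parameters gives $P_6=\delta(t-1)^6$ with $\delta>0$. For $\gamma=0$ we have $\det W(z)=(1+t)^{p-6}P_6$. Apply the implicit function theorem to the derivatives of $\det W(z)$ of orders $0,\ldots,5$ at $t=1$. It shows that for small $\gamma>0$ the other parameters can be adjusted so that
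\begin{align}\label{eq:det}
\det W(z) = (t-1)^6D(t),
\end{align}
where $D$ has degree $p-6$ and tends to $\delta(1+t)^{p-6}$ as $\gamma \rightarrow 0$. We may therefore fix parameters, as close to the base point as we wish, for which $\gamma>0$ and \eqref{eq:det} holds with all coefficients of $D$ positive.

It follows that $W(z) \geq 0$ for all $z$ and that $W(0)$ is invertible. Hence $W \in \cl{B}_1(p,2)$, all $\alpha_j,\beta_j$ are nonnegative, and (a) holds. Near the base point $\beta_j\alpha_{j+1}>\gamma_j^2$ for all $j \neq 3$. So \eqref{eq:chain} is nonnegative when $x_4=0$, which gives (b).

To see that $W$ is extreme, put $g_p:=1+t$ and $g_j := 1+t-\gamma^2t/g_{j+1}$ for $7 \leq j<p$. For $t$ near $1$, define $x(z) \in \bb{C}^p$ by $x_6=1$ and
\begin{align*}
\frac{zx_{j-1}}{x_j} = \frac{tP_{j-2}}{P_{j-1}} \quad (2 \leq j \leq 6), \qquad \frac{\overline{z}x_{j+1}}{x_j} = \frac{\gamma t}{g_{j+1}} \quad (6 \leq j<p).
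\end{align*}
No $x_j$ vanishes, and $x_j(e^{i\theta}z)=e^{i(j-6)\theta}x_j(z)$. Every entry of $W(z)x(z)$ is zero except the sixth, which is $O((t-1)^6)$ by \eqref{eq:det} and Cramer's rule.

At the base point, the second derivatives of $tP_{j-2}/P_{j-1}$ at $t=1$ for $j=2,3,4,5$ are $-\frac14$, $-\frac{26}{125}$, $\frac{45}{256}$ and $\frac{4}{27}$, and that of each $t/g_{j+1}$ is $-\frac14$. We may assume that they are all still nonzero for our parameters. Thus for each $1<j<p$, at least one of $zx_{j-1}/x_j$ and $\overline{z}x_{j+1}/x_j$ has a nonzero second derivative at $t=1$.

Now suppose that $V$ and $W-V$ both lie in $\cl{B}_1(p,2)$. Then
\begin{align*}
\|V(z)x(z)\|^2 \leq \|V(z)\|\,\bra{x(z)}W(z)\ket{x(z)} = O((t-1)^6).
\end{align*}
Fix a row of $V(z)$, and write its $j$th entry as $a_j+b_jt+c_jz+d_j\overline{z}$. Taking Fourier coefficients in $\arg z$ gives
\begin{align}\label{eq:fourier}
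(a_j+b_jt)x_j + c_{j-1}zx_{j-1} + d_{j+1}\overline{z}x_{j+1} = O(|t-1|^3) \qquad (0 \leq j \leq p+1),
\end{align}
where terms with indices out of range are omitted. The cases $j=0$ and $j=p+1$ give $d_1=c_p=0$.

For $1 \leq j \leq p$, divide \eqref{eq:fourier} by $x_j$ and expand to second order at $t=1$. This yields a linear system for $(a_j,b_j,c_{j-1},d_{j+1})$. If $j=1$ or $j=p$ it has three unknowns and rank at least two. Otherwise it has four unknowns and rank three, by the preceding paragraph. In either case its solutions are the multiples of the one supplied by the $j$th row of $W(z)$. Hence $V(z)=MW(z)$ for a constant matrix $M$.

Put $N := W_{00}^{-1/2}MW_{00}^{1/2}$ and $T := W_{00}^{-1/2}W_{01}W_{00}^{-1/2}$. The identities $V_{00}^*=V_{00}$ and $V_{01}^*=V_{10}$ say that $N$ is Hermitian and commutes with $T^*$. Since $T$ is a weighted shift with nonzero weights, $T$ and $T^*$ generate $M_p$. So $N$ is a scalar and $V$ is a multiple of $W$.
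\end{proof}

The next lemma turns an extreme operator into states that are hard to detect. For later use we allow maps that are only close to a multiple of a trace-preserving map. For $0<\kappa<1$ define the closed cone
\begin{align*}
\cl{N}_\kappa := \big\{Y \in M_n : Y \geq 0, \ \lambda_{\min}(Y) \geq (1-\kappa)\lambda_{\max}(Y)\big\}.
\end{align*}
We will say that $\rho \geq 0$ is \emph{$(k,r,\kappa)$-hidden} if $(id_m \otimes \Theta)(\rho) \geq 0$ for every $k$-positive $\Theta : M_n \rightarrow M_s$ such that either $s<r$, or $s=r$ and $\Theta^\dagger(I_r) \in \cl{N}_\kappa$.

\begin{lemma}\label{lem:separate}
Let $W \in \cl{B}_k(m,n)$ be extreme with $W \not\geq 0$. Suppose there is a unit vector $b$ such that $\Psi_W(X) \notin [0,\infty)\proj{b}$ for all states $X$. Then there are $\kappa \in (0,1)$, a positive definite $B \in M_n$, and a positive definite $(k,m,\kappa)$-hidden state $\rho$ with $\Tr\big((I_m \otimes B)W(I_m \otimes B)\rho\big)<0$. In particular, $SN(\rho)>k$.
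\end{lemma}
\begin{proof}
The image of the states under $\Psi_W$ is compact, so it also misses the ray $[0,\infty)Y$ for some positive definite $Y$ near $\proj{b}$. Put $B:=Y^{-1/2}$ and $W' := (I_m \otimes B)W(I_m \otimes B)$. The image of the states under $\Psi_{W'}$ misses $[0,\infty)I_n = \bigcap_\kappa \cl{N}_\kappa$, and hence it misses some $\cl{N}_\kappa$.

Let $\cl{K}$ consist of those $V \in \cl{B}_k(m,n)$ of trace one for which either $V \geq 0$, or $\Psi_V(X) \in \cl{N}_\kappa$ for some state $X$. This set is compact and does not contain $W'/\Tr W'$. Since $W'$ is extreme, neither does its convex hull. There is therefore a Hermitian $\rho$ with $\Tr(W'\rho)<0$ and $\Tr(V\rho)>0$ for all $V \in \cl{K}$. It is positive definite, and we normalize it to be a state.

Let $\Theta : M_n \rightarrow M_s$ be $k$-positive, and let $A \in M_{m,s}$ and $V$ be as in \eqref{eq:witness}. If $s<m$, there is a state $X$ with $A^*XA=0$. If $s=m$, $\Theta^\dagger(I_m) \in \cl{N}_\kappa$ and $A$ is invertible, take $X$ proportional to $(AA^*)^{-1}$. In both cases $\Psi_V(X) \in \cl{N}_\kappa$, so $\Tr(V\rho) \geq 0$. Invertible matrices are dense in $M_m$, so $\rho$ is $(k,m,\kappa)$-hidden.
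\end{proof}

When $k \geq 2$, the hypothesis of Lemma~\ref{lem:separate} can be checked with the following fact. Its proof is a version of the Schur complement argument of \cite{M10,YLT16}.

\begin{lemma}\label{lem:rankone}
Let $2 \leq k \leq n$ and let $W \in \cl{B}_k(m,n)$ be extreme with $W \not\geq 0$. Then $\Psi_W(\proj{a})$ never has rank one.
\end{lemma}
\begin{proof}
Suppose that $\Psi_W(\proj{a})=\lambda\proj{b}$ with $\lambda>0$ and $\|b\|=1$. If $c \perp b$ then $W[a \otimes c]=0$, while $W[a \otimes c+\mu u] \geq 0$ for all product vectors $u$ and all $\mu \in \bb{C}$. Hence $W(a \otimes c)=0$.

Let $v \in \bb{C}^m \otimes E$, where $\dim E=k$ and $E \not\subseteq b^\perp$. Choose $c \in E$ with $c-b \perp b$. Then $W[v+\mu\, a \otimes b] = W[v+\mu\, a \otimes c] \geq 0$ for all $\mu$. With $w:=W(a \otimes b) \neq 0$, this says that $|\braket{w}{v}|^2 \leq \lambda W[v]$. Such $v$ are dense among the vectors of Schmidt rank at most $k$, so $W-\lambda^{-1}\proj{w} \in \cl{B}_k(m,n)$. Extremality now gives $W \geq 0$, a contradiction.
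\end{proof}

We can now show that Proposition~\ref{prop:upper} is optimal.

\begin{thm}\label{thm:tp}
Let $k \geq 1$ and $m \geq k+5$. For some $\kappa \in (0,1)$ there is a $(k,m,\kappa)$-hidden state $\rho \in M_m \otimes M_{k+1}$ with $SN(\rho)>k$. Consequently, for every $n>k$, the least $r$ such that trace-preserving $k$-positive maps $M_n \rightarrow M_r$ detect all states in $M_m \otimes M_n$ of Schmidt number greater than $k$ is $r=m+1$.
\end{thm}
\begin{proof}
The second statement follows from the first and Proposition~\ref{prop:upper}, since a trace-preserving map has $\Theta^\dagger(I)=I$.

Suppose first that $k=1$, and take $W$ from Proposition~\ref{prop:qubit} with $p=m$. By (a), $\bra{0}\Psi_W(X)\ket{0}>0$ for all states $X$. Also $W \not\geq 0$, because a positive extreme element has rank one, contrary to (a). So Lemma~\ref{lem:separate} applies with $b=\ket{1}$.

Now let $k \geq 2$ and $p:=m-k+1 \geq 6$. The case just treated provides a positive definite $\rho_0 \in C_p^{1,p-1}$ in $M_p \otimes M_2$, and $W_0 \in \cl{B}_1(p,2)$ with $\Tr(W_0\rho_0)<0$. By Proposition~\ref{prop:qubit}(b), there is a linear functional $\ell$ such that $W_0[v] \geq 0$ whenever $\ell(v)=0$. Define an injective linear map $J : M_{p,2} \rightarrow M_{m,k+1}$ by
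\begin{align*}
Jv := \begin{pmatrix} v & 0 \\ 0 & \ell(v)I_{k-1}\end{pmatrix},
\end{align*}
and put $\rho_1 := J\rho_0J^* \in M_m \otimes M_{k+1}$. Every decomposition of $\rho_1$ into positive rank-one operators has the form $\sum_i\proj{Jv_i}$ with $\rho_0=\sum_i\proj{v_i}$. If $SR(Jv_i) \leq k$, then $\ell(v_i)=0$ or $SR(v_i) \leq 1$, and in both cases $W_0[v_i] \geq 0$. This cannot hold for all $i$, so $SN(\rho_1)>k$.

We claim that $\rho_1 \in C_m^{k,m-1}$. Given $A \in M_{m-1,m}$, choose a nonzero vector $w = w_0 \oplus w_1 \in \bb{C}^p \oplus \bb{C}^{k-1}$ in its kernel. Choose a surjective $A_0 \in M_{p-1,p}$ with $A_0w_0=0$, and put $K:=A_0 \otimes I_2$. Then $K\rho_0K^*=\sum_i\proj{u_i}$ for some product vectors $u_i$. The vectors $v_i := \rho_0K^*(K\rho_0K^*)^{-1}u_i$ satisfy $Kv_i=u_i$, and $\rho_0-\sum_i\proj{v_i}$ is positive with range in $\ker K$. After enlarging the family we thus have $\rho_0=\sum_i\proj{v_i}$ with $SR(Kv_i) \leq 1$ for all $i$.

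The columns of $v_i$ therefore lie in a two-dimensional space $F_i$ that contains $w_0$. The columns of $Jv_i$ lie in $F_i \oplus \bb{C}^{k-1}$, which has dimension $k+1$ and contains $w$. Its image under $A$ has dimension at most $k$, which proves the claim.

Choose an extreme $W \in \cl{B}_k(m,k+1)$ with $\Tr(W\rho_1)<0$. Clearly $W \not\geq 0$. Suppose that $\Psi_W(\proj{a})=0$ for some $a \neq 0$. Then each of the positive matrices $(I \otimes \bra{b})W(I \otimes \ket{b})$ annihilates $a$, and polarization shows that $W$ is supported on $a^\perp \otimes \bb{C}^{k+1}$. The claim then gives $\Tr(W\rho_1) \geq 0$, which is false. By Lemma~\ref{lem:rankone}, $\Psi_W(X)$ therefore has rank at least two for every state $X$, and Lemma~\ref{lem:separate} completes the proof.
\end{proof}

\begin{remark}{\rm
Some restriction on $m$ is necessary, since the transpose map on $M_2$ detects every entangled state in $M_3 \otimes M_2$ \cite{HHH96}.
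}\end{remark}

\section{Non-Exactness of the $k$-Super Maximal Operator Systems}\label{sec:exact}

The states of Theorem~\ref{thm:tp} may be very close to having Schmidt number $k$. We now give a different construction that keeps them at a fixed distance. It starts from an expander estimate of a kind that is standard in the study of exactness (see \cite{P14}). Related non-exact operator systems over polytopes appear in \cite{FMMS26}. The work lies in realizing this obstruction inside a single qubit.

\begin{lemma}\label{lem:expander}
There is $c_0>0$ such that, for every sufficiently large prime $d$, there are orthogonal projections $A_0,\ldots,A_5 \in M_d$ with $A_0+A_2+A_4=A_1+A_3+A_5=I_d$ and
\begin{align*}
c_0\sum_{j=0}^5 \Tr B_j \leq \sum_{j=0}^5 \Tr\big((I_d-A_j)B_j\big) + \Big\|\sum_{j=0}^5(-1)^jB_j\Big\|_{tr}
\end{align*}
for all $B_0,\ldots,B_5 \geq 0$ whose sum has rank at most $d/2$.
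\end{lemma}
\begin{proof}
By \cite[Theorem 1]{BG08}, if a finite set generates a non-elementary subgroup of $SL_2(\bb{Z})$, then its reductions modulo large primes $d$ give Cayley graphs of $SL_2(\bb{F}_d)$ with a uniform spectral gap. We apply this to $h_0 := \left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ and $h_1:=h_0^T$, both of which have order three. They generate a non-elementary group, because $h_0h_1=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $h_1h_0=\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$ are hyperbolic and have no common eigenvector.

Let $U_0,U_1 \in M_d$ be their images in the Steinberg representation of $SL_2(\bb{F}_d)$, which is irreducible of dimension $d$. The spectral gap gives $g>0$, independent of $d$, such that in the Hilbert--Schmidt norm
\begin{align}\label{eq:gap}
\max_{i}\|U_iYU_i^*-Y\|_2^2 \geq g\big(\|Y\|_2^2 - |\Tr Y|^2/d\big) \quad \text{for all } Y \in M_d.
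\end{align}
Let $A_i,A_{i+2},A_{i+4}$ be the three spectral projections of $U_i$.

Normalize so that $B:=\sum_jB_j$ has trace one, and let $\theta$ be the right-hand side of the desired inequality. If $j \equiv i \pmod 2$ and $U_iA_j=\lambda A_j$ with $|\lambda|=1$, then
\begin{align*}
\|U_iB_jU_i^*-B_j\|_{tr} & \leq 2\big\|(U_i-\lambda I)B_j^{1/2}\big\|_2\big\|B_j^{1/2}\big\|_2 \\
& \leq 4\big(\Tr((I-A_j)B_j)\big)^{1/2}(\Tr B_j)^{1/2}.
\end{align*}
Since $B = 2\sum_{j \equiv i}B_j - (-1)^i\sum_j(-1)^jB_j$, the Cauchy--Schwarz inequality gives $\|U_iBU_i^*-B\|_{tr} \leq 8\sqrt{\theta}+2\theta$. The Powers--St{\o}rmer inequality \cite{PS70} says that $\|X^{1/2}-Z^{1/2}\|_2^2 \leq \|X-Z\|_{tr}$ for $X,Z \geq 0$. Moreover $(\Tr B^{1/2})^2 \leq \rank B \leq d/2$. So \eqref{eq:gap} with $Y=B^{1/2}$ yields $g/2 \leq 8\sqrt{\theta}+2\theta$, which bounds $\theta$ from below.
\end{proof}

We will use the following elementary principle three times. If $f$ and $g$ are continuous real functions on a compact set, $g \geq 0$, and $f \geq 0$ wherever $g=0$, then
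\begin{align}\label{eq:penalty}
\text{for each } \delta>0 \text{ there is } M \geq 0 \text{ with } f+\delta+Mg \geq 0.
\end{align}
Indeed, $g$ is bounded away from zero on the compact set where $f \leq -\delta$.

The six matrices $B_j$ will be values of a matrix polynomial. Let $\nu(z):=(1,z,\ldots,z^6) \in \bb{C}^7$. We identify a Hermitian $Q=(Q_{ab}) \in M_7 \otimes M_d$ with the polynomial $Q(z):=\sum_{a,b=0}^6\overline{z}^az^bQ_{ab}$, so that $\bra{x}Q(z)\ket{x}=Q[\nu(z) \otimes x]$. We call $Q$ \emph{pointwise positive} if $Q(z) \geq 0$ for all $z \in \bb{C}$.

\begin{lemma}\label{lem:poly}
There is a constant $C$ such that, for every sufficiently large prime $d$, there are Hermitian $\Lambda,Q_* \in M_7 \otimes M_d$ of norm at most $C$ such that
\begin{enumerate}[(a)]
\item $\Tr(\Lambda Q) \geq 0$ for all pointwise positive $Q$ with $\rank Q \leq d/12$; and
\item $Q_*$ is pointwise positive and $\Tr(\Lambda Q_*) \leq -c_0d/2$.
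\end{enumerate}
\end{lemma}
\begin{proof}
Put $\zeta:=e^{i\pi/3}$, and define
\begin{align*}
N(Q):=\sum_{j=0}^5\int_0^4\Tr Q(s\zeta^j)\,ds, \qquad T(Q):=\sum_{j=0}^5\Tr\big(Q(2\zeta^j)+Q(3\zeta^j)\big).
\end{align*}
We first show that for each $\delta>0$ there is $M$, independent of $d$, such that all pointwise positive $Q$ satisfy
\begin{align}\label{eq:relation}
\Big\|\sum_{j=0}^5(-1)^jQ(\zeta^j)\Big\|_{tr} \leq \delta N(Q)+MT(Q).
\end{align}
It is enough to treat $d=1$, since we can then sum the scalar inequality over an orthonormal eigenbasis of the matrix on the left.

So consider the restrictions of the scalar polynomials $q$ to the six segments $[0,4]\zeta^j$. The nonnegative restrictions with $N(q)=1$ form a compact set. In the sum $\sum_j(-1)^jq(s\zeta^j)$ only the monomials with $b-a=\pm3$ survive, so it equals $s^3P(s^2)$ for a polynomial $P$ of degree at most three. If $T(q)=0$, then each function $s \mapsto q(s\zeta^j)$ has double zeros at $2$ and $3$. Hence $P$ has double zeros at $4$ and $9$, and so $P=0$. Now \eqref{eq:relation} follows from \eqref{eq:penalty} with $f=-|P(1)|$ and $g=T$.

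Next we interpolate the projections of Lemma~\ref{lem:expander}. Put $F_l:=\frac16\sum_j\zeta^{-jl}A_j$ and
\begin{align*}
F(z):=F_0+zF_1+z^2F_2+\overline{z}F_1^*+\overline{z}^2F_2^*.
\end{align*}
Since $F_3=0$, we have $F(\zeta^j)=A_j$. Let $\mu:=c_0/8$. For $s \geq 0$,
\begin{align*}
\|F(s\zeta^j)-A_j\| \leq 4|s^2-1| \leq \mu+4(s^2-1)^2/\mu .
\end{align*}
It follows that
\begin{align*}
Q_0(z):=\frac{(|z|^2-4)^2(|z|^2-9)^2}{24^2}\Big(F(z)+\mu I_d+\frac{4}{\mu}(|z|^2-1)^2I_d\Big)
\end{align*}
is positive on the six rays $[0,\infty)\zeta^j$. It has degree six in each of $z$ and $\overline{z}$, and it satisfies $Q_0(\zeta^j)=A_j+\mu I_d$ and $T(Q_0)=0$. There is an absolute constant $C_0$ with $\|Q_0\| \leq C_0$ and $N(Q_0) \leq C_0d$.

Take $\delta:=c_0/(2C_0)$ and the corresponding $M$ from \eqref{eq:relation}. Define $\Lambda$ by
\begin{align*}
\Tr(\Lambda Q)=\sum_{j=0}^5\Tr\big((I_d-A_j-c_0I_d)Q(\zeta^j)\big)+\delta N(Q)+MT(Q).
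\end{align*}
Since $\Tr(GQ(z))=\Tr\big((\proj{\nu(z)} \otimes G)Q\big)$, the norm of $\Lambda$ is bounded independently of $d$. Part (a) follows from \eqref{eq:relation} and Lemma~\ref{lem:expander} with $B_j=Q(\zeta^j)$. Furthermore,
\begin{align*}
\Tr(\Lambda Q_0) \leq 4\mu d-2c_0d+\delta C_0d=-c_0d.
\end{align*}

It remains to make $Q_0$ positive away from the rays. Let $q_1 \in M_7$ represent the polynomial $({\rm Im}\,z^3)^2$, which vanishes exactly on the rays. Then $\Tr(\Lambda(q_1 \otimes I_d))=0$. Consider the compact set of pairs $(q,u)$ in which $q \in M_7$ is Hermitian of norm at most $C_0$ and nonnegative on the rays, and $u$ lies in the closure of $\{\nu(z)/\|\nu(z)\| : z \in \bb{C}\}$. If $q_1[u]=0$, then $u$ either comes from a point on a ray or is a multiple of the last basis vector. In both cases $q[u] \geq 0$, as one sees in the second case by letting $z \rightarrow \infty$ along a ray.

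Apply \eqref{eq:penalty} on this set with $f=q[u]$ and $g=q_1[u]$, and then take $q=(I_7 \otimes \bra{x})Q_0(I_7 \otimes \ket{x})$ for unit vectors $x$. For each $\delta'>0$ we obtain $M'$, independent of $d$, such that $Q_*:=Q_0+\delta'I+M'q_1 \otimes I_d$ is pointwise positive. Finally $\Tr(\Lambda Q_*) \leq -c_0d+7d\|\Lambda\|\delta'$, so a small absolute choice of $\delta'$ gives (b).
\end{proof}

We now encode pointwise positivity as $k$-block positivity.

\begin{thm}\label{thm:robust}
For each $k \geq 1$ there are $c,\eps>0$ with the following property. For all $n>k$ and all sufficiently large $m$, there are a state $\rho \in C_m^{k,\lfloor cm \rfloor}$ in $M_m \otimes M_n$ and an operator $W \in \cl{B}_k(m,n)$ with $\|W\| \leq 1$ and $\Tr(W\rho) \leq -\eps$.
\end{thm}
\begin{proof}
By padding and Bertrand's postulate, we may assume that $n=k+1$ and $m=6kd$ for a large prime $d$. Given $\xi=(\xi_0,\ldots,\xi_6) \in \bb{C}^7 \otimes \bb{C}^d$, let $J\xi \in M_{m,n}$ be the matrix of the linear map
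\begin{align*}
(b_0,\ldots,b_k) \mapsto \big(b_j\xi_{i+1}-b_{j+1}\xi_i\big)_{0 \leq i \leq 5,\ 0 \leq j \leq k-1}.
\end{align*}
Up to the order of the tensor factors, $J=J_0 \otimes I_d$ for an injective map $J_0$ that depends only on $k$.

If $J\xi$ has a nonzero kernel vector $b$, then some pair $(b_j,b_{j+1})$ is nonzero. Hence either $\xi=\nu(z) \otimes \xi_0$ for some $z$, or $\xi=(0,\ldots,0,\xi_6)$, which is a limit of such vectors. Conversely, $J(\nu(z) \otimes x)$ annihilates $(1,z,\ldots,z^k)$. So $SR(J\xi) \leq k$ if and only if $\xi$ lies in the closure of the set of vectors $\nu(z) \otimes x$.

Take $\Lambda$ and $Q_*$ from Lemma~\ref{lem:poly}. Part (a), applied to positive $Q$ of rank one, shows that $\Lambda \geq 0$. Thus $\rho:=J\Lambda J^*/d$ is positive, and its trace is bounded in terms of $k$. If $V \in \cl{B}_k(m,n)$ has rank at most $d/12$, then $J^*VJ$ is pointwise positive and so $\Tr(V\rho) \geq 0$. By \eqref{eq:witness}, $\rho \in C_m^{k,r}$ whenever $r \leq d/(12n)$.

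Let $J^+:=(J^*J)^{-1}J^*$, and put $V_*:=(J^+)^*Q_*J^+$ and $\Pi:=I-JJ^+$. Then $\Pi=\Pi_0 \otimes I_d$ for a projection $\Pi_0$ depending only on $k$. There is also a constant $C_k$ such that
\begin{align}\label{eq:vstar}
\|V_*\| \leq C_k, \quad \text{and} \quad V_*[v] \geq 0 \ \text{ whenever } SR(v) \leq k \text{ and } \Pi v=0.
\end{align}
We claim that for each $\delta>0$ there is $M$, independent of $d$, such that $W:=V_*+\delta I+M\Pi$ is $k$-block positive.

To see this, first replace $d$ by $d_0:=6kn$. The pairs $(V,v)$, where $V$ is any Hermitian operator satisfying \eqref{eq:vstar} and $v$ is a unit vector with $SR(v) \leq k$, form a compact set. So \eqref{eq:penalty}, with $f=V[v]$ and $g=\Pi[v]$, gives one $M$ that works for all of them. Now let $d \geq d_0$. Each vector of $(\bb{C}^{6k} \otimes \bb{C}^d) \otimes \bb{C}^n$ lies in $(\bb{C}^{6k} \otimes E) \otimes \bb{C}^n$ for some subspace $E$ of dimension $d_0$. Compression to this subspace preserves \eqref{eq:vstar}, so the same $M$ works, and the claim follows.

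Since $\Pi\rho=0$, we have $\Tr(W\rho) \leq -c_0/2+\delta\Tr\rho$. This is at most $-c_0/4$ for a suitable $\delta$ depending only on $k$. Both $\Tr\rho$ and $\|W\|$ are then bounded in terms of $k$, and normalizing gives the result.
\end{proof}

Recall from \cite[Theorem 5]{JKPP11} that the positive cones of $OMAX^k(M_n)$ consist of the operators with Schmidt number at most $k$, and those of $OMIN^k(M_n)$ of the $k$-block positive operators. For a general operator system $S$, a matrix is positive over $OMIN^r(S)$ when every unital completely positive map $S \rightarrow M_r$ sends it to a positive matrix.

We need two known facts about a finite-dimensional operator system $S$. It is exact if and only if the completely bounded norm $\lambda_r$ of the identity map $OMIN^r(S) \rightarrow S$ tends to $1$ as $r \rightarrow \infty$ (see \cite{ADMPR24}, which builds on \cite{PP19}). It has the lifting property if and only if its dual is exact \cite{K14}.

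\begin{cor}\label{cor:exact}
Let $1 \leq k<n$. Then $OMAX^k(M_n)$ is not exact, and $OMIN^k(M_n)$ does not have the lifting property.
\end{cor}
\begin{proof}
The two systems are dual to each other, so it is enough to prove the first statement. Let $S:=OMAX^k(M_n)$ and fix $r$. Take $\rho$ and $W$ from Theorem~\ref{thm:robust} with $cm \geq r$. After compressing the first factor we may assume that $R:=\Tr_2\rho$ is invertible.

The operator $X:=(R^{-1/2} \otimes I)\rho(R^{-1/2} \otimes I)$ is positive over $OMIN^r(S)$, and $\Tr_2X=I$. Expand it as in \eqref{eq:basis} and put $K:=n^2L$. Then
\begin{align*}
KI-X=\sum_l(LI-G_l) \otimes \tau_l+L\sum_lI \otimes (I-\tau_l)
\end{align*}
is separable. Thus $0 \leq KI-X \leq KI$ over $OMIN^r(S)$, and so $KI-X \leq \lambda_rKI$ over $S$. This means that $\rho+(\lambda_r-1)KR \otimes I_n$ has Schmidt number at most $k$. Pairing it with $W$ gives $\lambda_r \geq 1+\eps/(nK)$, and this holds for every $r$.
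\end{proof}

\begin{remark}{\rm
Farenick, Li and Singla \cite{FLS25} ask which compact convex sets have a function system with the lifting property. The system $OMIN^1(M_2)$ consists of the affine functions on the Bloch ball, so Corollary~\ref{cor:exact} gives a negative answer for the Euclidean ball in $\bb{R}^3$.
}\end{remark}

\section{Contractive Maps as Schmidt Number Criteria}\label{sec:contractive}

A $k$-contractive map need not be $k$-positive, so our results do not yet apply to the criterion of \cite{JKPP11}. To bridge the gap we attach a heavy maximally mixed block to the state. A map that detects the new state must nearly preserve the trace norm of that block. This forces it to be close to a direct sum of a $k$-positive map and the negative of another one. It is essential that the error is linear in the loss of norm, and that it does not depend on $m$ or on the output dimension.

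\begin{lemma}\label{lem:transfer}
Let $k \leq n$ and $\mu,\kappa \in (0,1)$. There is $\delta \in (0,1)$, depending only on $k,n,\mu,\kappa$, with the following property. Suppose that $\rho_0 \in M_m \otimes M_n$ is $(k,r,\kappa)$-hidden, and is scaled so that $\rho:=\rho_0+2\mu(\Tr_2\rho_0) \otimes I_n$ is a state. Then no $k$-contractive map $M_n \rightarrow M_r$ detects the state
\begin{align*}
\widehat{\rho}:=\frac{1-\delta}{n}I_n \oplus \delta\rho \ \in M_{m+1} \otimes M_n.
\end{align*}
\end{lemma}
\begin{proof}
Let $\Phi : M_n \rightarrow M_r$ be $k$-contractive, and put $\eta:=1-\|\Phi(I_n/n)\|_{tr} \geq 0$. All constants in this proof depend only on $k,n,\mu,\kappa$. We will find a constant $C>0$ such that
\begin{align}\label{eq:linear}
\|(id_m \otimes \Phi)(\rho)\|_{tr} \leq 1+C\eta.
\end{align}
This is enough, because for $\delta:=1/(1+C)$ it gives
\begin{align*}
\|(id_{m+1} \otimes \Phi)(\widehat{\rho})\|_{tr} \leq (1-\delta)(1-\eta)+\delta(1+C\eta)=1.
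\end{align*}

Put $R:=\Tr_2\rho_0$ and $K:=(1+2n)L$, and note that $\Tr R \leq 1$. By \eqref{eq:basis} we can write $\rho=\sum_lG_l \otimes \tau_l$ with $-KR \leq G_l \leq KR$. In particular the left side of \eqref{eq:linear} is at most $n^2K$, so we may assume that $n\eta \leq \kappa$. We will call an operator \emph{small} if it is positive and its trace is at most a constant times $\eta$.

Let $P_+$ and $P_-$ be the spectral projections of $\Phi(I_n)$ for $[0,\infty)$ and $(-\infty,0)$. Define
\begin{align*}
\Phi_\pm(X):=\pm P_\pm\Phi(X)P_\pm, \qquad Y:=I_n-\Phi^\dagger(P_+-P_-).
\end{align*}
Contractivity gives $Y \geq 0$. Since $\Tr Y=n\eta$, we also have $Y \leq n\eta I_n$.

Let $\sigma \in M_k \otimes M_n$ be positive, and let $Z=Z^+-Z^-$ be the Jordan decomposition of $Z:=(id_k \otimes \Phi)(\sigma)$. Writing $P_\pm$ also for $I_k \otimes P_\pm$, we have
\begin{align}\label{eq:leak}
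\Tr(P_-Z^+)+\Tr(P_+Z^-)=\tfrac12\big(\|Z\|_{tr}-\Tr((P_+-P_-)Z)\big) \leq n\eta\Tr\sigma,
\end{align}
and
\begin{align}\label{eq:corner}
(id_k \otimes \Phi_\pm)(\sigma)=P_\pm Z^\pm P_\pm-P_\pm Z^\mp P_\pm .
\end{align}
By \eqref{eq:leak}, the operator subtracted in \eqref{eq:corner} is small whenever $\Tr\sigma$ is bounded by a constant. The same statements hold with $1$ in place of $k$.

We first treat the diagonal parts $\Phi_\pm$. For an isometry $U : \bb{C}^k \rightarrow \bb{C}^n$, put $\omega_U:=(I_k \otimes U)\omega_k$. The operators $\proj{\omega_U}+\mu I$ form a compact set of positive definite matrices. They therefore lie in the convex hull of finitely many positive operators, which depend only on $k,n,\mu$. Apply \eqref{eq:corner} to each of these, and recall that $N \leq kI_k \otimes \Tr_1N$ for all positive $N \in M_k \otimes M_r$. We obtain small operators $D_\pm=P_\pm D_\pm P_\pm$ such that
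\begin{align*}
(id_k \otimes \Phi_\pm)\big(\proj{\omega_U}+\mu I\big) \geq -I_k \otimes D_\pm \quad \text{for all } U.
\end{align*}
In other words, the maps
\begin{align*}
\Theta_\pm(X):=\Phi_\pm(X)+\Tr(X)\big(\mu\Phi_\pm(I_n)+D_\pm\big)
\end{align*}
satisfy $(id_k \otimes \Theta_\pm)(\proj{\omega_U}) \geq 0$. Every vector in $\bb{C}^k \otimes \bb{C}^n$ has the form $(A \otimes I_n)\omega_U$, so $\Theta_+$ and $\Theta_-$ are $k$-positive.

If $P_+$ and $P_-$ are both nonzero, then each of $\Theta_\pm$ takes its values in a corner of size less than $r$. Otherwise one of them is zero, and the other satisfies $\Theta^\dagger(I_r)=aI_n-Y$ for some $a \geq 1$. This operator lies in $\cl{N}_\kappa$ because $0 \leq Y \leq \kappa I_n$. In either case the hypothesis gives $(id_m \otimes \Theta_\pm)(\rho_0) \geq 0$, which we rewrite as
\begin{align}\label{eq:diag}
(id_m \otimes \Phi_\pm)(\rho) \geq R \otimes \big(\mu\Phi_\pm(I_n)-D_\pm\big).
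\end{align}

We now use the term $\mu\Phi_\pm(I_n)$ to absorb the off-diagonal part of $\Phi$. For $Z \in M_r$ put $Z^{\circ}:=P_+ZP_-+P_-ZP_+$. Let $\Phi(\tau_l)=Z_l^+-Z_l^-$ be the Jordan decomposition, and let $s:=\mu/(n^2K)$. Since $Z_l^\pm \geq 0$, both $(Z_l^\pm)^\circ$ and its negative are dominated by
\begin{align*}
sP_\pm Z_l^\pm P_\pm+s^{-1}P_\mp Z_l^\pm P_\mp .
\end{align*}
The second summand is small by \eqref{eq:leak}. Adding the identities \eqref{eq:corner} for $\tau_l$ and for $I_n-\tau_l$ shows that $P_\pm Z_l^\pm P_\pm$ is at most $\Phi_\pm(I_n)$ plus a small operator. So $(Z_l^\pm)^\circ$ and its negative are dominated by $s\Phi_\pm(I_n)+D_l^\pm$, where $D_l^\pm$ is small.

If $-A' \leq A \leq A'$ and $-B' \leq B \leq B'$, then $A \otimes B \geq -A' \otimes B'$. This follows by expanding $(A'+A) \otimes (B'+B)+(A'-A) \otimes (B'-B)$. Therefore
\begin{align}\label{eq:offdiag}
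O_\pm:=\sum_lG_l \otimes (Z_l^\pm)^\circ \geq -R \otimes \Big(\mu\Phi_\pm(I_n)+K\sum_lD_l^\pm\Big).
\end{align}

Put $F_\pm:=(id_m \otimes \Phi_\pm)(\rho)+O_\pm$, so that $(id_m \otimes \Phi)(\rho)=F_+-F_-$. By \eqref{eq:diag} and \eqref{eq:offdiag}, there are small operators $E_\pm$ with $F_\pm \geq -E_\pm$. Hence $\|F_\pm\|_{tr} \leq \Tr F_\pm+2\Tr E_\pm$. The operators $O_\pm$ have trace zero, so
\begin{align*}
\Tr F_++\Tr F_-=1-\Tr\big((I_m \otimes Y)\rho\big) \leq 1.
\end{align*}
This proves \eqref{eq:linear}.
\end{proof}

Our main result now follows. Part (a) is the known upper bound, and parts (b) and (c) show how close it is to optimal.

\begin{thm}\label{thm:main}
Let $1 \leq k<n$.
\begin{enumerate}[(a)]
\item A state $\rho \in M_m \otimes M_n$ has $SN(\rho) \leq k$ if and only if $\|(id_m \otimes \Phi)(\rho)\|_{tr} \leq 1$ for all $k$-contractive maps $\Phi : M_n \rightarrow M_{m+1}$.
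\item If $m \geq k+6$, there is a state $\rho \in M_m \otimes M_n$ with $SN(\rho)>k$ such that $\|(id_m \otimes \Phi)(\rho)\|_{tr} \leq 1$ for all $k$-contractive maps $\Phi : M_n \rightarrow M_{m-1}$.
\item There are $c,\eps>0$, depending only on $k$, such that for all sufficiently large $m$ there is a state $\rho \in M_m \otimes M_n$ with the following two properties. It satisfies $\|\rho-\sigma\|_{tr} \geq \eps$ for all states $\sigma$ with $SN(\sigma) \leq k$, and it satisfies $\|(id_m \otimes \Phi)(\rho)\|_{tr} \leq 1$ for all $k$-contractive maps $\Phi : M_n \rightarrow M_r$ with $r \leq cm$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Proposition~\ref{prop:upper}. For the other parts we may assume that $n=k+1$.

To see (b), use Theorem~\ref{thm:tp} to find a $(k,m-1,\kappa)$-hidden state $\rho_0 \in M_{m-1} \otimes M_n$ with $SN(\rho_0)>k$. For small $\mu>0$, the operator $\rho_0+2\mu(\Tr_2\rho_0) \otimes I_n$ still has Schmidt number greater than $k$. Rescale it and apply Lemma~\ref{lem:transfer} with $r=m-1$. The resulting state $\widehat{\rho} \in M_m \otimes M_n$ is not detected by any $k$-contractive map into $M_{m-1}$. It has a local compression with Schmidt number greater than $k$, so $SN(\widehat{\rho})>k$.

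To see (c), take $\rho_0 \in M_{m-1} \otimes M_n$ and $W$ from Theorem~\ref{thm:robust}, and call the constants there $c'$ and $\eps' \leq 1$. Then $\rho_0$ is $(k,r,\frac12)$-hidden for $r=\lfloor c'(m-1) \rfloor$. Let $\mu:=\eps'/(4n)$. The operator $\rho_0+2\mu(\Tr_2\rho_0) \otimes I_n$ has trace at most $2$, and its pairing with $W$ is at most $-\eps'/2$. Lemma~\ref{lem:transfer} therefore gives a state $\widehat{\rho}$, undetected in output dimension $r$, with $\Tr((0 \oplus W)\widehat{\rho}) \leq -\delta\eps'/4$. Here $\delta$ depends only on $k$. Since $0 \oplus W$ is $k$-block positive and has norm at most one, (c) holds with $c=c'/2$ and $\eps=\delta\eps'/4$.
\end{proof}

\begin{remark}{\rm
For $k<n$, the criterion \cite[Theorem 15]{JKPP11} with output dimension $2n$ is thus true when $m \leq 2n-1$ and false when $m \geq \max\{2n+1,k+6\}$. For example, it fails for separability in $M_7 \otimes M_2$. The proof of \cite[Lemma 14]{JKPP11} starts from a detecting $k$-positive map $M_n \rightarrow M_n$, whereas duality only provides a map $M_n \rightarrow M_m$. We have not determined whether the optimal output dimension for general $k$-contractive maps is $m$ or $m+1$.
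}\end{remark}

\begin{remark}{\rm
Every state with Schmidt number greater than $k$ distinguishes some pair of quantum channels better than all states with Schmidt number at most $k$ \cite{PW09,BCP19}. The channels constructed in \cite{PW09} have output dimension $m+2$. Applying Theorem~\ref{thm:main}(b) to a rescaled difference of two channels shows that some states require channels with output dimension at least $m$, whenever $n>k$ and $m \geq k+6$.
}\end{remark}

\end{document}
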